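\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Zw}{\Z[\omega]}

\begin{document}

\title[Geography of genus two pencils]
{Geography of genus two pencils and the modular curve of level six}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A regular minimal surface of general type with a pencil of curves of
genus two satisfies $2\chi-6\le K^2\le 6\chi-4$. The geography problem
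for these pencils asks which pairs $(\chi,K^2)$ occur.

We solve it, for $\chi\ge 23$, up to a strip of bounded width: every pair with
$2\chi-6\le K^2\le 6\chi-24$ is realized by a simply connected complex
surface with a holomorphic genus two pencil. We also show that the
upper bound is attained for every $\chi\ge 7$ with $\chi\equiv1 \pmod 6$,
and that it is attained infinitely often by canonical pencils.

The fibres are obtained by gluing two elliptic curves along their
$6$-torsion. The modular curve $X(6)$ is elliptic, and its symmetries
and endomorphisms allow us to pass to a rational base at a bounded
numerical cost.
\end{abstract}

\maketitle

\section*{Introduction}

A genus two pencil is, in this paper, a relatively minimal fibration
$f:S\ra\PP^1$ of a smooth complex projective surface whose general fibre
has genus two. Birationally, $S$ is given by one equation
$$
z^2=a_0(t)x^6+a_1(t)x^5+\dots+a_6(t),\qquad a_i\in\C[t].
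$$
Such pencils are the standard exception to the birationality of the
bicanonical map. Their structure was studied by Horikawa \cite{hor},
Xiao \cite{xiao}, and Catanese and Pignatelli \cite{cp}.

Put $\chi:=\chi(\hol_S)$ and $K^2:=K_S^2$. If $S$ is minimal of general
type and regular, i.e., $q(S)=0$, then
\begin{equation}\label{range}
2\chi-6\ \le\ K^2\ \le\ 6\chi-4 .
\end{equation}
These restrictions go back to Horikawa and Xiao; a short proof is recalled in
Proposition \ref{bound}. The existence of pencils with given invariants in
this range is part of the geography programme of Persson \cite{per},
Xiao \cite{xiao} and Chen \cite{chen}. The difficulty grows with the slope
$K^2/\chi$, since $K^2-2\chi+6$ counts, with multiplicities, the fibres
which are not $2$-connected (see \cite{cp}), and each such fibre
imposes strong singularities on the branch curve.

Persson used genus two fibrations to fill most of the region
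$K^2\le 8\chi$, but his examples of large slope have an irrational base.
The examples of largest slope over $\PP^1$ that we know of come from
Xiao's modular fibrations $S(E,d)\ra X(d)$, whose fibres are covers of degree
$d$ of a fixed elliptic curve $E$ (see \cite{xiao}, \cite{kani}, and
\cite{sz} for their monodromy). For $d=3,4,5$ the base is rational, and base
change yields pencils with limit slopes $5$, $11/2$ and $29/5$.
For $d=6$ the slope is $6$, but the base has genus one, so
no base change is a pencil. We are not aware of an earlier sequence of genus
two pencils with limit slope larger than $29/5$.

There is a parallel problem for differentiable Lefschetz fibrations.
Building on work of Baykur and Korkmaz \cite{bk}, Nakamura \cite{nak} proved
the analogue of \eqref{range} for simply connected genus two Lefschetz
fibrations, and realized the pairs with $0\le K^2\le\frac{11}{2}\chi-3$.
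His constructions use fibre sums and rational blow-downs, and do not
provide complex structures.

Our first result shows that, away from a strip of bounded width,
\eqref{range} is the only restriction.

\begin{teo}[Geography theorem]\label{geo}
Let $\chi$ and $K^2$ be integers with
$$
\chi\ge 23,\qquad 2\chi-6\le K^2\le 6\chi-24 .
$$
Then there is a simply connected minimal surface of general type with these
invariants which carries a genus two pencil.
\end{teo}

The second result shows that the upper bound in \eqref{range} cannot be
lowered, even by one unit and even if finitely many values of $\chi$ are
disregarded.

\begin{teo}[Sharpness theorem]\label{sharp}
For every $\chi\ge 7$ with $\chi\equiv 1\pmod 6$ there is a regular minimal
surface of general type with a semistable genus two pencil and
$$K^2=6\chi-4 .$$
\end{teo}

The construction also applies to surfaces whose canonical map is composed with
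a pencil. The lower end of their geography, near the line $K^2=4\chi$, is
described by Pignatelli in \cite{pig}. At the upper end, \eqref{range}
reads $K^2\le 6p_g+2$.

\begin{cor}\label{canonical}
For every prime $p\equiv1\pmod 6$ there is a regular minimal surface of
general type with $p_g=p-1$ and $K^2=6p_g+2$ whose canonical map is
composed with a genus two pencil.
\end{cor}

These results do not give the complete list of invariants. We leave open
which of the remaining pairs on the twenty lines
$6\chi-23\le K^2\le 6\chi-4$ occur (some more are obtained in Remark
\ref{more}), and we do not treat all pairs with $\chi\le22$.

\medskip

The method is the following. As in the work of Xiao \cite{xiao} and of Frey and
Kani \cite{fk}, two elliptic curves glued along their $6$-torsion yield a
Jacobian of dimension two. What we exploit is that $X(6)$ is the elliptic curve
with complex multiplication by $\Zw$, where $\omega:=e^{2\pi i/3}$.

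For Theorem \ref{sharp} both elliptic curves vary. They are pull-backs of
the Hesse pencil under two Latt\`es maps, i.e., self-maps of $\PP^1$ induced by
endomorphisms of an elliptic curve (see \cite{mil}). These pull-backs have
arbitrarily large degree, yet the Galois module of $6$-torsion points does
not change.

For Theorem \ref{geo} one elliptic curve is constant, with an automorphism of
order three. This automorphism acts on $S(E,6)$ with quotient base
$\PP^1$. We pull the quotient back under rational functions which are almost
everywhere triply ramified over its three special points, and adjust the
invariants by quadratic twists.

\medskip

Section 1 contains the inequalities \eqref{range}, the gluing construction,
and the computation of the nodes of a glued fibration. Section 2 describes the
curve $X(6)$, the Latt\`es maps and the automorphism of order three.
Theorem \ref{sharp} and Corollary \ref{canonical} are proved in Section 3,
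Theorem \ref{geo} in Section 4.

\section{Genus two fibrations and gluing}

Let $f:S\ra B$ be a relatively minimal genus two fibration over a curve of
genus $b$. Set
$$
\chi_f:=\deg f_*\omega_{S/B}=\chi(\hol_S)-(b-1),\qquad
K_f^2:=K_S^2-8(b-1).
$$
If $f$ is semistable, let $\delta_0$ and $\delta_1$ be the total numbers of
nonseparating and of separating nodes of the fibres. Noether's formula and
Mumford's relation \cite{mum} give
$$
12\chi_f=K_f^2+\delta_0+\delta_1,\qquad 10\chi_f=\delta_0+2\delta_1,
$$
hence
\begin{equation}\label{K}
K_f^2=7\chi_f-\tfrac12\delta_0 .
\end{equation}

The next two statements are known, and we include the proofs for
convenience. The first one uses the usual double cover formulae for an
involution of a surface.

\begin{prop}\label{bound}
A regular minimal surface of general type $S$ with a genus two pencil satisfies
\eqref{range}.
\end{prop}

\begin{proof}
The hyperelliptic involutions of the fibres extend to an involution of $S$.
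Blow up its $\nu$ isolated fixed points to obtain $\hat S$, and let $W$ be the
quotient of $\hat S$. It is a smooth rational surface, fibred over $\PP^1$
with general fibre $\Gamma\cong\PP^1$. The branch divisor is
$B_0+\sum_{1}^{\nu}A_i\sim 2L$, where the $A_i$ are disjoint
$(-2)$-curves contained in fibres, and $L\cdot \Gamma=3$.

The divisor $D:=2K_W+B_0$ and the divisor $2K_S$ have the same pull-back to
$\hat S$. So $D$ is nef and big, $D^2=2K^2$ and $D\cdot A_i=0$. Put
$x:=K_W\cdot D$. From $2(K_W+L)\sim D+\sum A_i$ we obtain
$$
(K_W+L)^2=\tfrac12(K^2-\nu),\qquad K_W\cdot(K_W+L)=\tfrac12x .
$$
The formula $\chi=2+\frac12L\cdot(K_W+L)$ becomes $K^2-\nu-x=4\chi-8$.

The divisor $2K_W+L$ has no sections, because its degree on $\Gamma$ is $-1$.
It has no higher cohomology by the Kawamata--Viehweg theorem, being
numerically equivalent to $K_W+\frac12D+\frac12\sum A_i$. By
Riemann--Roch, $K^2-\nu+x=-4$. Therefore
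$$
\nu=K^2-2\chi+6,\qquad x=2-2\chi ,
$$
and $\nu\ge0$ is the first inequality.

The divisor $K_W+D$ has degree zero on $\Gamma$, so it is linearly equivalent
to a vertical divisor, and $(K_W+D)^2\le0$. This means $K_W^2\le 8-2\nu$, or
$h^{1,1}(W)\ge 2+2\nu$. Hence
$$
10\chi-K^2=h^{1,1}(S)=h^{1,1}(\hat S)-\nu\ \ge\ 2+\nu=K^2-2\chi+8,
$$
which is the second inequality.
\end{proof}

\begin{lem}\label{minimal}
If $S$ carries a genus two pencil, $K_S^2\ge2$ and $p_g(S)>0$, then $S$ is
minimal of general type.
\end{lem}

\begin{proof}
The numerical assumptions imply that $S$ is of general type. Suppose that it is
not minimal, and let $\bar F$ be the image of a general fibre in the minimal
model $\bar S$. No $(-1)$-curve lies in a fibre, so $\bar F^2\ge1$ and
$0\le K_{\bar S}\cdot\bar F\le1$. The index theorem gives
$K_{\bar S}^2\le 1$, contradicting $K_{\bar S}^2\ge K_S^2\geq 2$.
\end{proof}

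We now recall the gluing construction \cite{fk}. Let $E_1,E_2$ be elliptic
curves over the function field $\C(B)$. Let
$$\psi:E_1[6]\ra E_2[6]$$
be an \emph{anti-isometry}, i.e., an isomorphism defined over $\C(B)$ which
inverts the Weil pairing. The quotient $A$ of $E_1\times E_2$ by the graph of
$\psi$ has a principal polarization $\Theta$, whose pull-back is six times the
product polarization. Both $E_i$ embed in $A$, with $\Theta\cdot E_i=6$.

Write $H_i$ for the first homology group of $E_i$ at a general point of $B$.
Then the first homology group of $A$ is identified, compatibly with the
monodromy, with
\begin{equation}\label{V}
\begin{gathered}
V=\{(v_1,v_2)\in H_1\oplus H_2\ :\ v_2\equiv\psi(v_1) \bmod 6\},\\
\langle v,v'\rangle=\tfrac16\big(\langle v_1,v_1'\rangle+\langle v_2,v_2'\rangle\big).
\end{gathered}
\end{equation}

Assume that $E_1$ and $E_2$ are not isogenous over the algebraic closure of
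$\C(B)$. Then they are the only elliptic subgroups of $A$. So $A$ contains no
elliptic curve of degree one, and $(A,\Theta)$ is geometrically
indecomposable.

We use the following form of the theorems of Weil and Torelli
(see Serre's appendix to \cite{lau}). A geometrically indecomposable principally
polarized abelian surface over a field of characteristic zero is the Jacobian of
a genus two curve over the same field, and isomorphisms of genus two curves
correspond bijectively to isomorphisms of their polarized Jacobians.

Thus $(A,\Theta)$ is the Jacobian of a curve over $\C(B)$. Its relatively minimal
model $f:S\ra B$ will be called the \emph{glued fibration}.

\begin{lem}\label{nodes}
Assume that $E_1$ and $E_2$ are semistable, and let $\sL_1,\sL_2$ be their
Hodge line bundles. Then the glued fibration is semistable, and
$$f_*\omega_{S/B}\cong\sL_1\oplus\sL_2 .$$
Suppose that at $P\in B$ the curves have fibres of types $I_{a_1}$ and $I_{a_2}$,
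with primitive vanishing cycles $u_i\in H_i$ when $a_i>0$.
Then the number of nonseparating nodes of $f^{-1}(P)$ is
\begin{enumerate}
\item zero, if $a_1=a_2=0$;
\item one, if $\{a_1,a_2\}=\{0,6\}$;
\item two, if $a_1=a_2=3$ and $\psi(u_1)\not\equiv\pm u_2 \pmod 3$.
\end{enumerate}
\end{lem}

\begin{proof}
The local monodromies on $V$ are unipotent. So the Jacobian has semistable
reduction, and by \cite{dm} so does the curve. The bundle $f_*\omega_{S/B}$ is
then dual to the Lie algebra of the N\'eron model of $A$. In characteristic zero
an isogeny induces an isomorphism between the Lie algebras of the N\'eron
models, and this gives the splitting.

Let $T$ be the monodromy at $P$, and put $Q(v):=|\langle Tv-v,v\rangle|$.
By the Picard--Lefschetz formula and \eqref{V},
\begin{equation}\label{Q}
\sum_\gamma\langle v,\gamma\rangle^2\ =\ Q(v)\ =\
\tfrac16\big(a_1\langle v_1,u_1\rangle^2+a_2\langle v_2,u_2\rangle^2\big).
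\end{equation}
Here $\gamma$ runs through the vanishing cycles of the nonseparating nodes, so
each $\langle\,\cdot\,,\gamma\rangle$ is a nonzero integral linear form on $V$.
Case (1) follows at once.

In case (2), $Q$ is the square of a primitive linear form, because $V$
surjects onto each $H_i$. Hence there is exactly one $\gamma$.

In case (3) put $x:=\langle v_1,u_1\rangle$ and $y:=\langle v_2,u_2\rangle$.
The image of $(x,y):V\ra\Z^2$ contains $6\Z^2$. Modulo $2$, the monodromy on
$H_i$ is the transvection whose nonzero fixed vector is $u_i$. As $\psi$ commutes
with the monodromy, $\psi(u_1)\equiv u_2 \pmod 2$, so $x$ and $y$ are the same
nonzero form modulo $2$. Modulo $3$ they are independent, by assumption.
The image is therefore $\{x\equiv y \bmod 2\}$.

It follows that $\ell:=(x+y)/2$ and $\ell':=(x-y)/2$ define a surjection
$V\ra\Z^2$, and
$$Q=\tfrac12(x^2+y^2)=\ell^2+\ell'^2 .$$
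Each $\langle\,\cdot\,,\gamma\rangle$ vanishes on the kernel of this surjection, so
it equals $p_\gamma\ell+q_\gamma\ell'$ with integers $p_\gamma,q_\gamma$.
Then \eqref{Q} gives $\sum(p_\gamma^2+q_\gamma^2)=2$. Since $Q$ has rank two,
there are exactly two cycles $\gamma$.
\end{proof}

\section{The basic model}

Throughout the rest of the paper
$$E:=\C/\Zw,\qquad X:=X(6),\qquad Y:=X(3)\cong\PP^1 .$$

\subsection{The Hesse pencil and Latt\`es maps}

Let $\sH$ be the universal elliptic curve over $Y$, that is, the Hesse pencil.
Its $3$-torsion is constant and identified with $\F_3^2$. It has four singular
fibres, of type $I_3$, at the cusps of $Y$. Taking the vanishing cycle modulo $3$
gives a bijection between the cusps and the four lines of $\F_3^2$.

The local system $\sH[2]$ is associated with the Galois cover $X\ra Y$, whose
group is
$$\gS:=\Gamma(3)/\Gamma(6)\cong SL_2(\F_2)\cong\gS_3 .$$
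This cover is branched exactly at the cusps, with inertia groups of order two.
Hence $X$ has genus one.

\begin{lem}\label{model}
There is an isomorphism $X\cong\C/\sqrt{-3}\,\Zw$ under which $\gS$ is the group
of the maps $x\mapsto\pm x+c$, with $c\in\Zw/\sqrt{-3}$. Consequently
$Y\cong E/\{\pm1\}$, and the cusps are the images of the points of $E[2]$.
\end{lem}

\begin{proof}
Take the cusp $\infty$ as the origin of $X$. Its stabilizer in $\gS$ is
$\{\pm1\}$. The subgroup of order three of $\gS$ acts freely, hence by
translations.

The map $\tau\mapsto\tau+1$ of the upper half plane induces an automorphism of
$X$ which fixes the origin, acts on the local parameter $e^{2\pi i\tau/6}$ with
order six, and normalizes $\gS$. Therefore $X\cong E$, and the translations in
$\gS$ form a $\Zw$-submodule of order three. The only such submodule is the kernel
of $\sqrt{-3}$. Rescaling by $\sqrt{-3}$ gives the statement.
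\end{proof}

For $\lambda\in\Zw$ prime to $6$, let $\varphi_\lambda:Y\ra Y$ be the Latt\`es map
induced by multiplication by $\lambda$ on $E$. It has degree $|\lambda|^2$.
It permutes the four cusps by a permutation $\pi_\lambda$, which is even, since it
is multiplication by a unit on $E[2]\cong\F_4$. Put
$$\sH_\lambda:=\varphi_\lambda^*\sH .$$

\begin{prop}\label{lattes}
Let $\lambda\in\Zw$ be prime to $6$.
\begin{enumerate}
\item The singular fibres of $\sH_\lambda$ are four fibres of type $I_3$, at the
cusps, and $2|\lambda|^2-2$ fibres of type $I_6$, at the points of
$(E[2\lambda]\setminus E[2])/\{\pm1\}$. Its Hodge bundle has degree $|\lambda|^2$.
\item $\sH_\lambda[3]$ is constant, equal to $\F_3^2$. The vanishing cycle at a cusp
$P$ spans the line corresponding to the cusp $\pi_\lambda(P)$.
\item $\sH_\lambda[2]\cong\sH[2]$ over $\C(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The preimage of the set of cusps is $E[2\lambda]/\{\pm1\}$, and $E[2\lambda]$ has
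$4|\lambda|^2$ points. Multiplication by $\lambda$ is \'etale, while $E\ra Y$ is
ramified exactly at $E[2]$. So $\varphi_\lambda$ is unramified at the cusps, and has
ramification index two at the other preimages. The Hodge bundle of $\sH$ has
degree one. This proves (1) and (2).

Replacing $\lambda$ by $-\lambda$ does not change $\varphi_\lambda$, so we may assume
$\lambda\equiv1 \bmod\sqrt{-3}$. By Lemma \ref{model}, multiplication by $\lambda$ on
$X$ then commutes with $\gS$ and covers $\varphi_\lambda$. Over a dense open subset of
$Y$ it gives a morphism of $\gS$-torsors from $X$ to $\varphi_\lambda^*X$. A morphism
of torsors is an isomorphism, and (3) follows.
\end{proof}

\subsection{Xiao's fibration and its automorphism of order three}

Regard now $X$ as the compactified moduli curve of the pairs $(E',\psi)$, where $E'$
is an elliptic curve and $\psi:E'[6]\ra E[6]$ is an anti-isometry. The universal
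curve has twelve singular fibres, all of type $I_6$, so its Hodge bundle has degree
six. Gluing it to the constant curve $E$ yields Xiao's fibration $S(E,6)$, which we
denote by $\sC\ra X$. By Lemma \ref{nodes} and \eqref{K} it is semistable, with
\begin{equation}\label{xiao6}
\chi_f=6,\qquad \delta_0=12,\qquad \delta_1=24,\qquad K_f^2=36 .
\end{equation}

The rule $(E',\psi)\mapsto(E',\omega\psi)$ defines an automorphism $\alpha$ of $X$.
It has order three, because a general $E'$ has only the automorphisms $\pm1$.
The map $\mathrm{id}\times\omega$ identifies the corresponding glued abelian
surfaces. By the Torelli theorem and the uniqueness of the relatively minimal model,
$\alpha$ lifts to an automorphism of order three of $\sC$, again called $\alpha$.
It commutes with the hyperelliptic involution $\iota$. We obtain an action on
$\sC\ra X$ of the group
$$G:=\langle\alpha\rangle\times\langle\iota\rangle\cong\Z/6 .$$

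\begin{prop}\label{fixed}
The automorphism $\alpha$ has exactly three fixed points on $X$, and
$X/\langle\alpha\rangle\cong\PP^1$. Let $C$ be the fibre of $\sC$ over one of these
points. Then:
\begin{enumerate}
\item $C$ is smooth, and $C/\langle\alpha\rangle\cong\PP^1$;
\item $\alpha$ has four fixed points on $C$, two with tangent eigenvalue $\omega$ and
two with tangent eigenvalue $\bar\omega$;
\item $\iota$ exchanges the two points of each of these pairs.
\end{enumerate}
\end{prop}

\begin{proof}
Complex conjugation is an anti-isometry $\psi_0$ of $E[6]$, and
$\omega\psi_0=\psi_0\bar\omega$. So $(E,\psi_0)$ is a fixed point. An automorphism of
order three of a genus one curve which has a fixed point has exactly three, and the
quotient is rational.

A cusp of $X$ determines a vanishing cycle in $E[6]$, which has order six and is
defined up to sign. Since $\omega$ fixes no nonzero point of $E[2]$, no cusp is fixed.

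Let $(E',\psi)$ be a fixed point. There is an automorphism $\beta$ of $E'$ with
$\psi\beta=\omega\psi$. It has order three, so $E'\cong E$. If $\beta$ were
multiplication by $\omega$, then $\psi$ would be $\Zw$-linear, hence multiplication by
some $u\in\Zw$. It would raise the Weil pairing to the power $|u|^2$. But a norm is
never congruent to $-1$ modulo $3$. Therefore $\beta=\bar\omega$. So $\alpha$ acts on
the glued surface $A$ with the distinct tangent eigenvalues $\omega$ and
$\bar\omega$, and its eigenlines are the tangent lines of $E$ and $E'$.

By Lemma \ref{nodes}, $C$ is of compact type, and its polarized Jacobian is $A$.
If $C$ were singular, $A$ would be a product of two elliptic curves of degree one.
Having odd order, $\alpha$ would preserve both factors. Their tangent lines would be
eigenlines, so the factors would be $E$ and $E'$. This is impossible, since these
curves have degree six. Hence $C$ is smooth. As $\alpha$ has no invariant $1$-form,
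the quotient is rational.

By Hurwitz's formula $C\ra\PP^1$ is a cyclic triple cover with four branch points.
Its four branching exponents belong to $\{1,2\}$ and have sum divisible by three,
so each value occurs twice. This gives (2).

Finally, $\alpha$ acts nontrivially on $C/\langle\iota\rangle\cong\PP^1$, with two fixed
points. The four fixed points on $C$ lie over these two, so they form two free
$\iota$-orbits. Points in the same orbit have the same eigenvalue, and (3) follows.
\end{proof}

\section{Proof of the sharpness theorem}

\begin{teo}\label{pair}
Let $\lambda,\mu\in\Zw$ be coprime, both prime to $6$, and not both units. Put
$m:=|\lambda|^2+|\mu|^2$. Then there is a regular minimal surface of general type $S$
with a semistable genus two pencil $f$ such that
$$
f_*\omega_{S/\PP^1}\cong\hol(|\lambda|^2)\oplus\hol(|\mu|^2),\qquad
\chi=m-1,\qquad K^2=6\chi-4 .
$$
\end{teo}

\begin{proof}
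We glue $\sH_\lambda$ and $\sH_\mu$ over $Y\cong\PP^1$.

Since $\lambda$ and $\mu$ are coprime, $E[2\lambda]\cap E[2\mu]=E[2]$. By Proposition
\ref{lattes}, the two curves therefore degenerate simultaneously only at the four
cusps. At least one of them has a fibre of type $I_6$. Hence their $j$-invariants have
different sets of poles, and the curves are not geometrically isogenous.

We define $\psi$ separately on the $2$-torsion and on the $3$-torsion.
On the $2$-torsion we take an isomorphism $\sH_\lambda[2]\cong\sH_\mu[2]$, which exists
by Proposition \ref{lattes}(3). It is automatically an anti-isometry.

On the $3$-torsion we need an element $g\in GL_2(\F_3)$ of determinant $-1$.
The action on the four lines identifies $PGL_2(\F_3)$ with $\gS_4$, and the sign of a
permutation with the determinant. Let $\kappa$ be a $4$-cycle, and choose $g$ inducing
the odd permutation
$$\pi_\mu\,\kappa\,\pi_\lambda^{-1}.$$
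Then $\det g=-1$. At a cusp $P$, the element $g$ maps the vanishing line
$\pi_\lambda(P)$ of $\sH_\lambda$ to $\pi_\mu(\kappa P)$. This is different from the
vanishing line $\pi_\mu(P)$ of $\sH_\mu$, because $\kappa$ has no fixed point.

Let $f:S\ra Y$ be the glued fibration. By Lemma \ref{nodes} it is semistable, and
$f_*\omega_{S/Y}$ is as stated. Case (3) of that lemma holds at each of the four cusps,
and case (2) holds at each fibre of type $I_6$. Thus
$$
\chi_f=m,\qquad
\delta_0=4\cdot2+(2|\lambda|^2-2)+(2|\mu|^2-2)=2m+4 .
$$
By \eqref{K} we get $K_f^2=6m-2$. Therefore $\chi=m-1$ and $K^2=6m-10=6\chi-4$.

Finally $f_*\omega_S\cong\hol(|\lambda|^2-2)\oplus\hol(|\mu|^2-2)$. So $p_g=m-2=\chi-1$,
and $q=0$. Since $m\ge8$, Lemma \ref{minimal} applies.
\end{proof}

\begin{lem}\label{norms}
Every positive integer $m\equiv2\pmod 6$ can be written as $|\lambda|^2+|\mu|^2$, with
$\lambda,\mu\in\Zw$ coprime and both prime to $6$.
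\end{lem}

\begin{proof}
For $m$ prime to $3$, let $R(m)$ be the number of pairs $(\lambda,\mu)$ with
$|\lambda|^2+|\mu|^2=m$, and let $R^*(m)$ be the number of coprime ones. Liouville's
formula for the form $x^2+xy+y^2+z^2+zw+w^2$ says that $R(m)=12\sum_{d|m}d$
(see \cite{wil}).

Extracting the greatest common divisor of a pair gives
$$R(m)=\sum_{\mathfrak a} R^*(m/N\mathfrak a),$$
where $\mathfrak a$ runs through the ideals of $\Zw$ whose norm divides $m$.
Let $\varepsilon$ be the nontrivial character modulo $3$. The zeta function of $\Zw$
is $\zeta(s)L(s,\varepsilon)$. Omitting the Euler factors at $3$, we obtain
$$
\sum_{3\nmid m} \frac{R^*(m)}{m^{s}}=12\,\frac{\zeta(s-1)}{L(s,\varepsilon)},
\qquad\text{so}\qquad
R^*(m)=12\,m\prod_{p|m}\Big(1-\frac{\varepsilon(p)}{p}\Big)>0 .
$$

Take a coprime pair for $m\equiv2\pmod 6$. Norms are congruent to $0$ or $1$ modulo $3$,
so both norms are prime to $3$. They have the same parity. They cannot both be even,
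because $2$ is prime in $\Zw$ and the pair is coprime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Lemma \ref{norms} to $m=\chi+1$. As $m\ge8$, the elements $\lambda$ and $\mu$ are
not both units, and Theorem \ref{pair} gives the required surface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{canonical}]
Write $p=|\lambda|^2$ and take $\mu=1$ in Theorem \ref{pair}. Then
$f_*\omega_S\cong\hol(p-2)\oplus\hol(-1)$. All global sections lie in the first summand.
Hence $p_g=p-1$, the canonical map factors through $f$, and $K^2=6p-4=6p_g+2$.
\end{proof}

\begin{oss}
The pencils of Theorem \ref{pair} have $\delta_1=4m-2$ separating nodes. Their fibre
components and an ample class span a lattice of rank at least $4m=h^{1,1}(S)$.
So these surfaces have maximal Picard number.
\end{oss}

\section{Proof of the geography theorem}

Identify $X/\langle\alpha\rangle$ with $\PP^1$ so that the branch points of the quotient
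map are $0,1,\infty$. For a nonconstant rational function $h$, let $r(h)$ be the
number of points of $h^{-1}\{0,1,\infty\}$ whose ramification index is not divisible
by three.

\begin{lem}\label{strip}
For all integers $n\ge2$ and $4\le r\le 3n$ there is a rational function $h$ of degree
$n$ with $r(h)=r$.
\end{lem}

\begin{proof}
Consider the strip formed by the $n$ triangles $(v_i,v_{i+1},v_{i+2})$, $1\le i\le n$.
It is a disc, and all its vertices lie on the boundary. Its double is a sphere with
$2n$ triangles. Send $v_i$ to $0$, $1$ or $\infty$ according to the class of $i$
modulo three, and send the triangles alternately onto the upper and the lower half
plane. This defines a branched covering of degree $n$. Its local degree at $v_i$ is
the number of triangles of the strip which contain $v_i$, so the local degrees are
$$1,\ 2,\ \underbrace{3,\dots,3}_{n-2},\ 2,\ 1 .$$
This is the case $r=4$.

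A cycle of length $e\ge2$ is the product of a cycle of length $e-1$ and a transposition.
Moving this transposition to a new branch point replaces a point of index $e$ by two
points of indices $e-1$ and $1$. The covering remains connected and of genus zero.

The replacement $2\mapsto(1,1)$ increases $r$ by one, and $3\mapsto(1,1,1)$ increases it
by three. The first is available twice and the second $n-2$ times, so all values up to
$3n$ are reached. Riemann's existence theorem concludes the proof.
\end{proof}

\begin{prop}\label{family}
Let $n,r,k,t$ be nonnegative integers with $k\le r$ and $k+t$ even. Assume that either
$n=0$ and $r\ge2$, or $n\ge2$ and $4\le r\le 3n$. Then there is a simply connected surface
$S$ with a genus two pencil and
$$
\chi=2n+r+t-1,\qquad K^2=12n+2(r+t)+k-8 .
$$
\end{prop}

\begin{proof}
\emph{Step 1: the construction.}
If $n\ge2$, take $h$ as in Lemma \ref{strip}, and let $B_3$ be the normalized pull-back
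under $h$ of the cover $X\ra X/\langle\alpha\rangle$. It is a cover of $\PP^1$ with group
$\langle\alpha\rangle$, branched at exactly $r$ points, and it has an equivariant map of
degree $n$ to $X$.

If $n=0$, let $B_3\ra\PP^1$ be any cover with group $\langle\alpha\rangle$ branched at $r$
points, and map $B_3$ to a fixed point of $\alpha$ in $X$.

Let $B_2\ra\PP^1$ be the double cover, with group $\langle\iota\rangle$, branched at $k$ of
these $r$ points and at $t$ further general points. If $k=t=0$ it is the trivial cover.
Let $\tilde B$ be the normalization of $B_3\times_{\PP^1}B_2$. It is a $G$-cover of
$\PP^1$, possibly disconnected, with an equivariant map $\tilde B\ra X$ of total degree
$2n$. Put
$$\tilde S:=\tilde B\times_X\sC,\qquad Z:=\tilde S/G,$$
with the diagonal action of $G$, and let $S$ be the minimal resolution of $Z$. It is
fibred over $\PP^1$ in curves of genus two.

\smallskip
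\emph{Step 2: the fibres.}
The surface $\tilde S$ has at worst singularities of type $A_j$, located at nodes of
fibres. Away from the $r+t$ branch points of $\tilde B\ra\PP^1$, the group $G$ acts freely
on $\tilde B$. So there the fibres of $S$ are semistable and relatively minimal.
By \eqref{xiao6} they have in total $2n\cdot36/6=12n$ nodes.

Over a branch point with inertia group $H\subset G$, the fibre $C$ of $\tilde S$ is
smooth, by Proposition \ref{fixed} and by the choice of the $t$ general points. The group
$H$ acts faithfully on $C$ and on the tangent line of $\tilde B$. So the points of
$\tilde S$ with nontrivial stabilizer are isolated.

Proposition \ref{fixed} determines the resulting singularities of $Z$. When $H=G$, note
that the four fixed points of $\alpha$ form two orbits, and so do the six Weierstrass
points. In all cases $C/H\cong\PP^1$. The corresponding fibre $F$ of $S$ is thus a tree
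of smooth rational curves: the strict transform $F_0$ of $C/H$, with the resolution chains
attached to it. We obtain the following table, where $e$ is the Euler number.
$$
\begin{array}{c|c|c|c|c}
H&\text{number of fibres}&\text{singularities of }Z&F_0^2&e(F)+2\\ \hline
\langle\alpha\rangle&r-k&2\times\frac13(1,1),\ \ 2A_2&-2&10\\[1mm]
G&k&\frac13(1,1),\ \ A_2,\ \ 2A_1&-2&9\\[1mm]
\langle\iota\rangle&t&6A_1&-3&10
\end{array}
$$
Here $F_0^2$ is computed from $F\cdot F_0=0$: a point of type $A_1$, $A_2$, $\frac13(1,1)$
contributes $-\frac12$, $-\frac23$, $-\frac13$ respectively. The three kinds of fibres have
$7$, $6$ and $7$ components, which gives the last column. No fibre contains a $(-1)$-curve,
so $S\ra\PP^1$ is a genus two pencil.

\smallskip
\emph{Step 3: the invariants.}
The relative canonical class of $\tilde S$ is the pull-back of that of $\sC$. By
\eqref{xiao6} and Hurwitz's formula,
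$$
K_{\tilde S}^2=72n+4\deg K_{\tilde B}
=72n+24\Big(-2+\tfrac23(r-k)+\tfrac56k+\tfrac12t\Big).
$$
The map $\tilde S\ra Z$ is \'etale in codimension one, so $K_Z^2=K_{\tilde S}^2/6$.
Resolving a point of type $\frac13(1,1)$ lowers $K^2$ by $\frac13$, and there are
$2(r-k)+k$ such points. The other singularities are rational double points. Hence
$$K_S^2=12n-8+2(r-k)+3k+2t=12n+2(r+t)+k-8 .$$
On the other hand, by Step 2,
$$e(S)=-4+12n+10(r+t)-k .$$
Noether's formula now gives $\chi=2n+r+t-1$.

\smallskip
\emph{Step 4: the fundamental group.}
By adjunction a genus two fibration has no multiple fibres. Therefore the fundamental
group of a smooth fibre surjects onto $\pi_1(S)$ (see \cite[Lemma 1.5]{nori}).
Since $r>0$, some fibre is a tree of smooth rational curves. It has a simply connected
neighbourhood, which contains smooth fibres. Hence $\pi_1(S)$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
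Put $m:=\chi+1$ and $s:=K^2-2\chi+6$. The assumptions become
$$m\ge24,\qquad 0\le s\le 4m-22 .$$
By Proposition \ref{family} and Lemma \ref{minimal}, it suffices to find $n,r,k,t$ as in
that proposition with
$$m=2n+r+t,\qquad s=8n+k .$$

If $s\le23$, take $n=0$ and $k=s$. Choose $t\in\{0,1\}$ of the same parity as $k$, and put
$r=m-t$. Then $r\ge23\ge k$.

If $s\ge24$, write $s=8n+k$ with $0\le k\le7$, so that $n\ge3$. Put $R:=m-2n$. Then
$$4R=4m-s+k\ \ge\ 22+k .$$
Thus $R\ge6$; moreover $R\ge7$ if $k=6$, and $R\ge8$ if $k=7$. In every case
$R\ge\max(k,4)+1$.

Let $r$ be the one among the two integers $\max(k,4)$ and $\max(k,4)+1$ which has the
parity of $R-k$, and put $t:=R-r$. Then $t\ge0$, the sum $k+t$ is even, $k\le r$, and
$4\le r\le8\le3n$.
\end{proof}

\begin{oss}\label{more}
Proposition \ref{family} also gives surfaces inside the remaining strip, since
$$6\chi-K^2=4(r+t)-k+2 .$$
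For instance, $r=k=4$ and $t=0$ yield simply connected minimal surfaces with a genus two
pencil and $K^2=6\chi-14$, for every odd $\chi\ge7$.
\end{oss}

\end{document}
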